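\documentclass[11pt, letterpaper]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{bigthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}

\def\polylog{\operatorname{polylog}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Min}{M_{\mathrm{in}}}
\newcommand{\Mout}{M_{\mathrm{out}}}

\title{Weighted Matching in Random-Order Streams \\ via Truncated Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hashemi and Wrzos-Kaminska showed that a deterministic algorithm can find a $(2/3-\epsilon)$-approximate maximum weight matching in one pass over a random-order stream, using space $O(n\log n\log R)$, where $R$ is the ratio of the largest to the smallest edge weight. Their proof passes through a chain of reductions that ends at the theory of edge-degree constrained subgraphs in unweighted graphs.

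We give a short direct proof. It treats general graphs and real weights at once, and the only outside result it needs is Edmonds' description of the matching polytope. The main idea is to measure the degree of an edge by the total weight of its neighbors, each truncated at the weight of the edge itself. The proof also removes the factor $\log R$ from the space bound and makes the dependence on $1/\epsilon$ polynomial. A short additional argument recovers the $(5/6-\epsilon)$-approximation in the robust communication model, with the same improvements.
\end{abstract}

\section{Introduction}

A semi-streaming algorithm \cite{FKMSZ} reads the edges of an $n$-vertex graph one at a time and has $O(n\polylog n)$ space. We consider the task of finding a heavy matching in a single pass. When an adversary chooses the order of the edges, the ratio $1/2-\epsilon$ is achievable \cite{PS}, and no constant above $1/2$ is, even without weights \cite{AJX}.

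A uniformly random order allows better ratios \cite{KMM,GKMS}. For unweighted graphs, Bernstein \cite{Bernstein} reached $2/3-\epsilon$ in space $O(n\log n)$. Hashemi and Wrzos-Kaminska \cite{HW} obtained the same ratio for weighted graphs in space $O(n\log n\log R)$, where $R$ is the ratio of the largest to the smallest weight. The constant hidden in their bound is $(1/\epsilon)^{\Theta(1/\epsilon)}$. Their proof combines a reduction to bounded weights, a reduction to unweighted graphs, a streaming model with batched arrivals, a reduction to bipartite graphs, and the approximation theorem for edge-degree constrained subgraphs.

We prove their theorem without any of these five components, and in a somewhat stronger form.

\begin{bigthm}\label{thm:stream}
For every $0<\epsilon<1/2$ there is a deterministic single-pass algorithm with the following guarantee. On any $n$-vertex graph with positive edge weights whose edges arrive in a uniformly random order, it outputs a $(\frac23-\epsilon)$-approximate maximum weight matching with probability at least $1-2n^{-5}$. It needs to know only $n$ and $\epsilon$, and it always uses $O(\epsilon^{-3}\log(1/\epsilon)\cdot n\log n)$ words of space.
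\end{bigthm}

For constant $\epsilon$ the space is $O(n\log n)$ whatever the value of $R$, so this implies the main theorem of \cite{HW}. The proof consists of one inequality about weighted graphs and three short lemmas about the algorithm.

The other two theorems of \cite{HW} concern the robust communication model, in which the edges are dealt at random to several parties. They extend unweighted results of Azarmehr and Behnezhad \cite{AzB}. Both follow from the same inequality, again with no dependence on $R$.

\begin{bigthm}\label{thm:comm}
For every $r\ge2$ and $0<\epsilon<1/2$ there is an $r$-party one-way protocol in the robust communication model that outputs a $(\frac23+\frac1{3r}-\epsilon)$-approximate maximum weight matching with probability at least $1-3n^{-5}$. Its messages have $O(\epsilon^{-3}\log(1/\epsilon)\cdot n\log n)$ words. For two parties the ratio is $\frac56-\epsilon$.
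\end{bigthm}

\subsection{Related Work}

Edge-degree constrained subgraphs (EDCS) are due to Bernstein and Stein \cite{BS15,BS16}. Simpler and sharper analyses for unweighted graphs appear in \cite{AB19,Beh21}. Huang and Sellier \cite{HS} defined an EDCS in terms of weighted degrees. For integer weights in $[W]$ it gives a ratio close to $\frac{1}{2-1/(2W)}$, which tends to $1/2$ as $W$ grows. Our definition can be seen as a truncated version of theirs.

Ratios above $2/3$ are now known, and we do not compete with them. Assadi and Behnezhad \cite{AB21} first passed $2/3$ for unweighted graphs. Very recently, Farhadi, Hajiaghayi and Mahdavi \cite{FHM} obtained $1-\epsilon$ for weighted graphs. Their algorithm is randomized and its space bound is $n(\log n)^{C_\epsilon}$ for word-sized weights, so it does not give Theorem~\ref{thm:stream}. Its analysis is considerably longer than ours: it uses local algorithms, estimates of subgraph counts, random bipartitions and a reduction to bounded weights. The same paper reports that its first version gave a deterministic $(0.71295-\epsilon)$-approximation. We know that version only through this report, and have not compared our proof with it.

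\section{Technical Overview}\label{sec:tech}

\subsection{The Proof by Reduction}

Bernstein's algorithm \cite{Bernstein} has two phases. On a short prefix of the stream, it runs a local search for a subgraph $H$ in which every edge $uv$ satisfies $\deg_H(u)+\deg_H(v)\le\beta$. It then stores the later edges whose degree sum is noticeably below $\beta$. A potential function bounds the length of the search, and the EDCS theorem gives the ratio $2/3$.

To apply this to weighted graphs, Hashemi and Wrzos-Kaminska \cite{HW} first make the weights small integers \cite{GP}. They then unfold each edge of weight $w$ into $w$ unweighted edges \cite{KLST,BDL}. These edges arrive together, so Bernstein's analysis must be redone for batches. Finally, undoing the unfolding can lose weight in non-bipartite graphs. They avoid the loss with a lemma of \cite{BDL} that finds a bipartite subgraph in which all degrees are roughly halved.

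We keep Bernstein's two phases and the use of a potential function, but we stay in the weighted graph throughout.

\subsection{Truncated Degrees}

We replace the degree sum of an edge $e$ by
\[
c_H(e)=\sum_{f\in H \text{ adjacent to } e}\min(w_e,w_f),
\]
and compare it with roughly $4k\,w_e$, where $k=\Theta(1/\epsilon)$. The truncation prevents a single heavy edge from shutting out the light edges next to it. It also turns sums over edges into integrals of $d_v(t)$, the number of edges at $v$ that are heavier than $t$. This lets us argue about one vertex and one threshold at a time. Integrating over weight thresholds is a familiar device in online weighted matching, see for example \cite{DHKMY}.

Split an optimal matching into the part $\Min$ that the algorithm stores and the part $\Mout$ that it rejects. We trim $H$ to degree $3k$ at the vertices of $\Mout$ and to degree $k$ elsewhere. A quadratic inequality in $d_v(t)$ shows that what remains weighs at least about $2k\,w(\Mout)$. Adding $2k$ copies of $\Min$ gives a multigraph of maximum degree $3k$ and weight at least about $2k$ times the optimum. Dividing by slightly more than $3k$ then gives a point of the matching polytope, which explains the ratio $2/3$. The odd-set constraints hold because the only repeated edges form a matching. This last observation is standard, and is used in \cite{BFHR,AzB,HW}.

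\subsection{Finding the Subgraph in the Stream}

With arbitrary weights, a local search might make very many tiny improvements. So we do not wait for it to converge. We cut the prefix into $O(k^2n)$ epochs and insert only the best edge of each epoch. The potential is bounded, so in some epoch even the best edge gains little. Since that epoch is a random sample, few later edges gain more, and we can store all of them. Choosing the best element of each window, and filtering the rest of the stream against it, is a technique from random-order submodular maximization \cite{NVZ,BFLS}.

A very heavy edge of the optimum could arrive in the prefix and be lost. To prevent this we also keep the $O(n\log n)$ heaviest edges. This is a weighted form of Bernstein's step of storing the whole graph when its matching is small.

Section~\ref{sec:stream} proves Theorem~\ref{thm:stream}, and Section~\ref{sec:comm} proves Theorem~\ref{thm:comm}.

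\section{Notation and Preliminaries}

The input is a simple graph $G=(V,E)$ with $n\ge2$ vertices, $m$ edges and weights $w_e>0$. We identify subgraphs with their edge sets. For $X\subseteq E$, let $w(X)$ be its total weight and $\mu_w(X)$ the largest weight of a matching in $X$. We abbreviate $\mu:=\mu_w(E)$ and $z^+:=\max(z,0)$. Two edges are \emph{adjacent} if they are distinct and share a vertex. All ties are broken by a fixed order on pairs of vertices.

\subsection{Models}
\begin{description}
\item[Random-order streams] The graph is fixed first, and its edges are then presented once, in a uniformly random order. Space is counted in words, where a word holds a vertex name, a counter or a weight.
\item[Robust communication model] Each edge is given to one of $r$ parties, independently and uniformly. In turn, each party sends one message to the next, and the last party outputs a matching. As in \cite{HW}, the parties may use private randomness.
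\end{description}

\subsection{Matchings}

Greedy edge coloring gives the following fact.

\begin{fact}\label{fact:color}
An edge set of maximum degree at most $\Delta$ is a union of at most $2\Delta$ matchings. In particular, its weight is at most $2\Delta\mu$.
\end{fact}

\begin{thm}[Matching polytope \cite{Edmonds}]\label{thm:edmonds}
Let $X\subseteq E$ and $x\in\mathbb{R}_{\ge0}^X$. Suppose that $\sum_{e\ni v}x_e\le1$ for every vertex $v$, and that $\sum_{e\subseteq S}x_e\le s$ for every $s\ge 1$ and every set $S$ of $2s+1$ vertices. Then $x$ is a convex combination of matchings of $X$. Hence $\mu_w(X)\ge\sum_e w_ex_e$.
\end{thm}

\subsection{Concentration Inequality}

The next inequality is needed only for Theorem~\ref{thm:comm}.

\begin{thm}[Bounded differences \cite{McD}]\label{thm:mcd}
Let $Z$ be a function of independent random variables, such that changing the $i$th variable changes $Z$ by at most $a_i$. Then $\Pr[Z\le\E Z-t]\le\exp(-2t^2/\sum_ia_i^2)$ for all $t>0$.
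\end{thm}

\section{$2/3$-Approximation in Random-Order Streams}\label{sec:stream}

Section~\ref{sec:structure} proves the inequality behind the ratio $2/3$. Section~\ref{sec:algo} gives the algorithm and analyzes it when $m$ is known. Section~\ref{sec:unknown} drops that assumption. Throughout, $k$ is a positive integer.

\subsection{Large Matchings from Truncated Degrees}\label{sec:structure}

\begin{defn}[Gain and stability]
For $H\subseteq E$ and $e\in E$, the \emph{truncated degree} and the \emph{gain} of $e$ are
\[
c_H(e):=\sum_{f\in H\text{ adjacent to }e}\min(w_e,w_f)
\qquad\text{and}\qquad
g_H(e):=(4k-2)w_e-c_H(e).
\]
The set $H$ is \emph{stable} if $g_H(f)\ge0$ for all $f\in H$.
\end{defn}

For unit weights, stability is the EDCS condition that $\deg_H(u)+\deg_H(v)\le4k$ for all $uv\in H$.

\begin{lemma}\label{lem:main}
Let a matching $M$ be partitioned into $\Min$ and $\Mout$. Let $F\subseteq E\setminus M$ be a set of edges, each of which has an endpoint covered by $\Mout$. Then
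\[
(3k+3)\,\mu_w(F\cup\Min)\ \ge\ (2k-2)\,w(M)-\sum_{e\in\Mout}g_F(e)+\frac1{4k}\sum_{f\in F}g_F(f).
\]
\end{lemma}

\begin{proof}
Let $A$ be the set of vertices covered by $\Mout$. Put $b_v=3k$ for $v\in A$ and $b_v=k$ for $v\notin A$. Each vertex $v$ marks all of its edges in $F$ except the $b_v$ heaviest. Let $J\subseteq F$ be the set of edges that neither endpoint marks, so that $\deg_J(v)\le b_v$.

\emph{Step 1: The set $J$ is heavy.}
Let $d_v(t)$ be the number of edges of $F$ at $v$ with weight greater than $t$. Exactly $(d_v(t)-b_v)^+$ of them are marked by $v$. Hence the edges marked by $v$ have total weight $\int_0^\infty(d_v(t)-b_v)^+\,dt$. For every $d\ge0$ we have
\[
(d-k)^++(d-3k)^+=\max\{0,\ d-k,\ 2d-4k\}\le\frac{d^2}{4k},
\]
because $(d-2k)^2\ge0$ and $(d-4k)^2\ge0$. So $(d-b_v)^+$ is at most $\frac{d^2}{4k}$ if $v\notin A$, and at most $\frac{d^2}{4k}-(d-k)^+$ if $v\in A$. Subtracting the marked weight from $w(F)$ gives
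\begin{equation}\label{eq:J}
w(J)\ \ge\ \Bigl(w(F)-\frac1{4k}\sum_{v\in V}\int_0^\infty d_v(t)^2\,dt\Bigr)+\sum_{v\in A}\int_0^\infty(d_v(t)-k)^+\,dt.
\end{equation}

The integral of $d_v(t)^2$ is the sum of $\min(w_f,w_{f'})$ over all ordered pairs $(f,f')$ of edges of $F$ at $v$. Summed over $v$, the pairs with $f=f'$ contribute $2w(F)$, and the other pairs contribute $\sum_{f\in F}c_F(f)$. Thus the first term of \eqref{eq:J} equals $\frac1{4k}\sum_{f\in F}g_F(f)$. In the second term, the two endpoints of an edge $e=uv\in\Mout$ together contribute at least
\[
\int_0^{w_e}\bigl(d_u(t)+d_v(t)-2k\bigr)\,dt=c_F(e)-2kw_e=(2k-2)w_e-g_F(e).
\]
Therefore
\begin{equation}\label{eq:J2}
w(J)\ \ge\ (2k-2)\,w(\Mout)-\sum_{e\in\Mout}g_F(e)+\frac1{4k}\sum_{f\in F}g_F(f).
\end{equation}

\emph{Step 2: Extracting a matching.}
Form a multigraph from one copy of $J$ and $2k$ copies of $\Min$. Since $\Min$ covers no vertex of $A$, all degrees are at most $3k$. We claim that any set of $2s+1$ vertices spans at most $(3k+3)s$ edges of this multigraph.
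\begin{itemize}
\item If $2s\ge k$, the degree bound allows at most $3k(2s+1)/2\le3ks+3s$ edges.
\item If $2s+1\le k$, the set spans at most $\binom{2s+1}{2}\le ks$ edges of the simple graph $J$, and at most $2ks$ copies of edges of $\Min$.
\end{itemize}
So the edge multiplicities, divided by $3k+3$, satisfy the conditions of Theorem~\ref{thm:edmonds}. It follows that $(3k+3)\,\mu_w(F\cup\Min)\ge w(J)+2k\,w(\Min)$. Substituting \eqref{eq:J2} proves the lemma.
\end{proof}

\subsection{The Streaming Algorithm}\label{sec:algo}

\begin{defn}[Parameters]
Let $T:=16k^2n$ and $K:=\lceil14kT\ln n\rceil$. A positive integer $L$ is \emph{suitable} if $kTL\le m\le2kTL$.
\end{defn}

Algorithm~\ref{alg:main} keeps the $K$ heaviest edges of the stream. If $m\le K$, it therefore has the whole graph and returns an optimal matching. From now on we assume $m>K$. In this case $L=\lfloor m/(kT)\rfloor$ is suitable.

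\begin{algorithm}[H]
\caption{Weighted matching with epoch length $L$}\label{alg:main}
\DontPrintSemicolon
During the whole stream, maintain the set $B$ of the $K$ heaviest edges seen so far\;
\textsc{Phase 1:} $H_1\leftarrow\emptyset$\;
\For{$i=1,\dots,T$}{
Read the next $L$ edges (\emph{epoch} $i$), and let $e_i$ be the one with the largest gain $g_{H_i}$\;
$\tau_i\leftarrow g_{H_i}(e_i)$ and $H_{i+1}\leftarrow H_i\cup\{e_i\}$\;
\While{some $f\in H_{i+1}$ has $g_{H_{i+1}}(f)<0$}{delete $f$ from $H_{i+1}$}
}
Let $(H,\tau)$ be the pair $(H_i,\tau_i)$ with the smallest $\tau_i$\;
\textsc{Phase 2:} Among the remaining edges, maintain the set $U$ of the $K$ with the largest gain $g_H$\;
\Return{a maximum weight matching in $B\cup H\cup U$}
\end{algorithm}

Phase~1 stores only the current set $H_i$, the best edge of the current epoch, and the best pair so far. We call an edge \emph{early} if it arrives in Phase~1, and \emph{late} otherwise.

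\begin{proposition}\label{prop:algo}
Algorithm~\ref{alg:main} stores $O(K)$ edges. If $L$ is suitable, then with probability at least $1-2n^{-5}$ its output has weight at least $(\frac23-\frac4k)\mu$.
\end{proposition}

For the rest of this subsection, fix a suitable $L$. The first lemma holds for every arrival order.

\begin{lemma}\label{lem:potential}
Every stable set has maximum degree at most $4k$ and weight at most $8k\mu$. Moreover, $H$ is stable and $\tau\le2\mu/n$.
\end{lemma}

\begin{proof}
Let $X$ be stable, and let $f$ be its lightest edge at a vertex $v$. Then $(\deg_X(v)-1)w_f\le c_X(f)\le(4k-2)w_f$, which bounds the degree. Fact~\ref{fact:color} then bounds the weight. Each $H_i$ is stable by construction. Now define
\[
\Phi(X):=(4k-2)\,w(X)-\sum_{\{e,f\}\subseteq X\text{ adjacent}}\min(w_e,w_f),
\]
so that $g_X(e)=\Phi(X\cup\{e\})-\Phi(X\setminus\{e\})$. Inserting $e_i$ changes $\Phi$ by $\tau_i$, and every deletion increases $\Phi$. Hence
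\[
T\tau\le\sum_{i=1}^T\tau_i\le\Phi(H_{T+1})\le4k\,w(H_{T+1})\le32k^2\mu,
\]
and $T=16k^2n$ gives $\tau\le2\mu/n$.
\end{proof}

Next, we show that Phase~2 rejects only edges of small gain.

\begin{lemma}\label{lem:late}
With probability at least $1-n^{-5}$, every late edge $e\notin U$ has $g_H(e)\le\tau$.
\end{lemma}

\begin{proof}
Fix $i$ and condition on the stream before epoch $i$, which determines $H_i$. Among the edges still to come, let $Q_i$ consist of the $K$ with the largest gain $g_{H_i}$, or of all of them if fewer remain. Epoch $i$ is a uniformly random set of $L$ of the at most $m$ remaining edges. So it avoids $Q_i$ with probability at most
\[
(1-K/m)^L\le\exp\Bigl(-\frac{K}{2kT}\Bigr)\le n^{-7}.
\]
If the epoch meets $Q_i$, then every remaining edge with gain $g_{H_i}$ above $\tau_i$ lies in $Q_i$. Since $T\le m\le n^2$, with probability at least $1-n^{-5}$ this happens for all $i$. In that case at most $K$ late edges have $g_H(e)>\tau$, and $U$ contains all of them.
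\end{proof}

Fix a maximum weight matching $M^*$ of $G$. The last lemma shows that little of it is lost in Phase~1. Here $B$ denotes the final set of $K$ heaviest edges, which does not depend on the arrival order.

\begin{lemma}\label{lem:early}
Every edge outside $B$ has weight at most $\theta:=2n\mu/K$. With probability at least $1-n^{-5}$, the early edges of $M^*\setminus B$ have total weight at most $3\mu/k$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:color}, an edge $e\notin B$ satisfies $Kw_e\le w(B)\le2n\mu$. This is the first claim.

The second is a Chernoff bound. For $e\in M^*\setminus B$ put $a_e=w_e/\theta\in(0,1]$, and let $Y$ be the sum of $a_e$ over the early ones. Put $D=\mu/(k\theta)=K/(2kn)\ge5\ln n$. A fixed set $S$ of edges is entirely early with probability at most $(TL/m)^{|S|}\le k^{-|S|}$. Using $2^a\le1+a$ on $[0,1]$, and letting $e$ range over $M^*\setminus B$, we get
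\[
\E\bigl[2^Y\bigr]\le\E\prod_{e\text{ early}}(1+a_e)\le\sum_{S\subseteq M^*\setminus B}\ \prod_{e\in S}\frac{a_e}{k}=\prod_e\Bigl(1+\frac{a_e}k\Bigr)\le\exp(D).
\]
By Markov's inequality, $\Pr[Y\ge3D]\le8^{-D}\exp(D)\le\exp(-D)\le n^{-5}$. The early edges of $M^*\setminus B$ weigh $\theta Y$, and $3D\theta=3\mu/k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:algo}]
The sets $B$ and $U$ have at most $K$ edges each, and a stable set has at most $2kn$ edges. This gives the space bound.

Suppose that the events of Lemmas~\ref{lem:late} and~\ref{lem:early} both hold. Let $M$ be $M^*$ without its early edges outside $B$. Put $\Min=M\cap(B\cup H\cup U)$ and $\Mout=M\setminus\Min$. Let $F$ be the set of edges of $H$ that have an endpoint covered by $\Mout$. Then $F\cap M=\emptyset$, because $M$ is a matching and $H\cap\Mout=\emptyset$. We claim that
\begin{equation}\label{eq:facts}
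w(M)\ge\Bigl(1-\frac3k\Bigr)\mu,\qquad g_F(f)\ge0\ \text{ for } f\in F,\qquad g_F(e)\le\frac{2\mu}n\ \text{ for } e\in\Mout.
\end{equation}
The first inequality is Lemma~\ref{lem:early}. The second holds since $F\subseteq H$ gives $g_F(f)\ge g_H(f)\ge0$. For the third, an edge $e\in\Mout$ is late and not in $U$, and $F$ contains all of its neighbors in $H$. So $g_F(e)=g_H(e)\le\tau\le2\mu/n$.

Since $|\Mout|\le n/2$, Lemma~\ref{lem:main} and \eqref{eq:facts} give
\[
(3k+3)\,\mu_w(B\cup H\cup U)\ \ge\ (2k-2)\Bigl(1-\frac3k\Bigr)\mu-\mu\ \ge\ (2k-9)\mu.
\]
Finally, $\frac{2k-9}{3k+3}=\frac23-\frac{11}{3k+3}\ge\frac23-\frac4k$.
\end{proof}

\subsection{Extension to Streams of Unknown Length}\label{sec:unknown}

If $m$ is known, Proposition~\ref{prop:algo} with $k=\lceil4/\epsilon\rceil$ already gives the ratio $\frac23-\epsilon$ in space $O(\epsilon^{-3}n\log n)$. Otherwise we use the standard device of geometric guesses, as is also done in \cite{FHM}.

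\begin{proof}[Proof of Theorem~\ref{thm:stream}]
Let $k=\lceil4/\epsilon\rceil$. Run one copy of Algorithm~\ref{alg:main} for every power of two $L\le n^2$, with a common set $B$. Discard copy $L$ once more than $2kTL$ edges have arrived. At the end, output a maximum weight matching among all stored edges. If $m\le K$, this matching is optimal. Otherwise one of the values of $L$ is suitable. That copy is never discarded, and Proposition~\ref{prop:algo} applies to it.

There are $O(\log n)$ copies, and a copy in Phase~1 stores $O(kn)$ edges. After $j$ arrivals, the copies in Phase~2 satisfy $j/(2kT)\le L\le j/T$, so there are $O(\log k)$ of them. The total space is $O(kn\log n+K\log k)=O(k^3\log k\cdot n\log n)$.
\end{proof}

\section{$5/6$-Approximation in the Robust Communication Model}\label{sec:comm}

We now prove Theorem~\ref{thm:comm}. As in \cite{AzB,HW}, the parties simulate the streaming algorithm. Each party shuffles its edges, feeds them to the algorithm of Section~\ref{sec:unknown} with a parameter $k$ chosen below, and passes on the memory state. The last party finishes the simulation. It then outputs a maximum weight matching among the stored edges and its own edges. We may again assume $m>K$, and we consider a copy whose $L$ is suitable.

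Equivalently, each edge receives an independent uniform time in $(0,1]$, party $j$ holds the edges with times in $(\frac{j-1}r,\frac jr]$, and the stream is sorted by time. In particular, its order is uniformly random. Condition on the early edges and their times. This determines $H$, $\tau$ and $U$, and whether the events of Lemmas~\ref{lem:late} and~\ref{lem:early} hold. Assume that they do, and define $M,\Min,\Mout$ and $F$ as in the proof of Proposition~\ref{prop:algo}.

The times of the late edges are now independent and uniform after the last early time. So each late edge belongs to the last party independently, with probability at least $1/r$. Put
\[
k':=k-\lfloor k/r\rfloor,\qquad q:=k'/k,\qquad p:=1-q.
\]
Then $\frac1r-\frac1k\le p\le\frac1r$ and $k'\ge k/2$. Let $P\subseteq M$ contain each edge independently with probability $p$. The edges of $\Mout$ are late, so we can couple $P$ with the input in such a way that the last party holds all of $P\cap\Mout$. Its output then has weight at least
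\[
Z:=\mu_w(H\cup\Min\cup P).
\]
Following the idea of \cite{AzB}, we take all of $P$ and look for a $2/3$-approximation on the other vertices. Lemma~\ref{lem:main} involves only sums of gains, so it is enough to estimate the gains in expectation.

\begin{lemma}\label{lem:exp}
$\E Z\ge\bigl(\frac23+\frac p3-O(1/k)\bigr)\mu$, where the hidden constant is absolute.
\end{lemma}

\begin{proof}
Delete the endpoints of the edges in $P$. Also delete each vertex not covered by $M$, independently with probability $p$. Thus every vertex survives with probability $q$, and the only dependence is between the two endpoints of an edge of $M$. Let $F',M',\Min',\Mout'$ consist of the surviving edges of $F,M,\Min,\Mout$. Then $Z\ge w(P)+\mu_w(F'\cup\Min')$. These sets satisfy the hypothesis of Lemma~\ref{lem:main}, which we apply with $k'=qk$ in place of $k$. Write $g'(e)=(4k'-2)w_e-c_{F'}(e)$ for the corresponding gain.

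Given that $e\in\Mout$ survives, each of its neighbors in $F$ survives with probability $q$. By \eqref{eq:facts},
\[
\E[g'(e)\mid e\in\Mout']=(4qk-2)w_e-q\,c_F(e)\le q\,g_F(e)\le2\mu/n.
\]
Given that $f\in F$ survives, the same is true of its neighbors in $F$, with at most two exceptions: those that form a triangle with $f$ and an edge of $M$. Each exception adds at most $w_f$ to $c_{F'}(f)$. By \eqref{eq:facts},
\[
\E[g'(f)\mid f\in F']\ge(4qk-2)w_f-q\,c_F(f)-2w_f\ge q\,g_F(f)-4w_f\ge-4w_f.
\]
We have $|\Mout|\le n/2$, and $w(F)\le8k\mu\le16k'\mu$ by Lemma~\ref{lem:potential}. Taking expectations in Lemma~\ref{lem:main} therefore yields
\[
(3k'+3)\,\E\,\mu_w(F'\cup\Min')\ \ge\ (2k'-2)\,q\,w(M)-\mu-16\mu.
\]
Hence $\E Z\ge(p+\frac23q)\,w(M)-O(\mu/k)$. The lemma follows from $p+\frac23q=\frac23+\frac p3$ and $w(M)\ge(1-3/k)\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
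The variable $Z$ is a function of the independent indicators of $e\in P$ for $e\in\Mout$, and changing the indicator of $e$ changes $Z$ by at most $w_e$. Since $\Mout\cap B=\emptyset$, Lemma~\ref{lem:early} gives $\sum_{e\in\Mout}w_e^2\le\theta\mu$. By Theorem~\ref{thm:mcd},
\[
\Pr[Z\le\E Z-\mu/k]\le\exp\Bigl(-\frac{2\mu}{k^2\theta}\Bigr)=\exp\Bigl(-\frac K{k^2n}\Bigr)\le n^{-5}.
\]
The two events we assumed fail with total probability at most $2n^{-5}$. So by Lemma~\ref{lem:exp}, with probability at least $1-3n^{-5}$ the output has weight at least $(\frac23+\frac1{3r}-O(1/k))\mu$. Take $k=\lceil C/\epsilon\rceil$ for a large absolute constant $C$. Each message is a memory state of the streaming algorithm, and so has $O(k^3\log k\cdot n\log n)$ words.
\end{proof}

\begin{thebibliography}{DHK+16}

\bibitem[AB19]{AB19} S.~Assadi and A.~Bernstein. Towards a unified theory of sparsification for matching problems. In \emph{SOSA}, 2019.

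\bibitem[AB21]{AB21} S.~Assadi and S.~Behnezhad. Beating two-thirds for random-order streaming matching. In \emph{ICALP}, 2021.

\bibitem[AB23]{AzB} A.~Azarmehr and S.~Behnezhad. Robust communication complexity of matching: EDCS achieves 5/6 approximation. In \emph{ICALP}, 2023.

\bibitem[AJX26]{AJX} S.~Assadi, M.~Jiang, and M.~Xiang. Semi-streaming matching in a single pass II: Greedy is optimal. arXiv:2607.14656, 2026.

\bibitem[BDL21]{BDL} A.~Bernstein, A.~Dudeja, and Z.~Langley. A framework for dynamic matching in weighted graphs. In \emph{STOC}, 2021.

\bibitem[Beh21]{Beh21} S.~Behnezhad. Improved analysis of EDCS via Gallai-Edmonds decomposition. arXiv:2110.05746, 2021.

\bibitem[Ber20]{Bernstein} A.~Bernstein. Improved bounds for matching in random-order streams. In \emph{ICALP}, 2020.

\bibitem[BFHR19]{BFHR} S.~Behnezhad, A.~Farhadi, M.~Hajiaghayi, and N.~Reyhani. Stochastic matching with few queries: New algorithms and tools. In \emph{SODA}, 2019.

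\bibitem[BFLS26]{BFLS} N.~Buchbinder, M.~Feldman, S.~Liu, and S.~Sarkar. Semi-streaming algorithms for submodular maximization under random arrival order. arXiv:2605.14296, 2026.

\bibitem[BS15]{BS15} A.~Bernstein and C.~Stein. Fully dynamic matching in bipartite graphs. In \emph{ICALP}, 2015.

\bibitem[BS16]{BS16} A.~Bernstein and C.~Stein. Faster fully dynamic matchings with small approximation ratios. In \emph{SODA}, 2016.

\bibitem[DHK+16]{DHKMY} N.~Devanur, Z.~Huang, N.~Korula, V.~Mirrokni, and Q.~Yan. Whole-page optimization and submodular welfare maximization with online bidders. \emph{ACM Transactions on Economics and Computation}, 4(3), 2016.

\bibitem[Edm65]{Edmonds} J.~Edmonds. Maximum matching and a polyhedron with 0,1-vertices. \emph{Journal of Research of the National Bureau of Standards}, 69B:125--130, 1965.

\bibitem[FHM26]{FHM} A.~Farhadi, M.~Hajiaghayi, and M.~Mahdavi. Maximum-weight matching in random-order streams: A one-pass $(1-\epsilon)$-approximation. arXiv:2611.17248, version of December 2026.

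\bibitem[FKM+05]{FKMSZ} J.~Feigenbaum, S.~Kannan, A.~McGregor, S.~Suri, and J.~Zhang. On graph problems in a semi-streaming model. \emph{Theoretical Computer Science}, 348:207--216, 2005.

\bibitem[GKMS19]{GKMS} B.~Gamlath, S.~Kale, S.~Mitrovi\'c, and O.~Svensson. Weighted matchings via unweighted augmentations. In \emph{PODC}, 2019.

\bibitem[GP13]{GP} M.~Gupta and R.~Peng. Fully dynamic $(1+\epsilon)$-approximate matchings. In \emph{FOCS}, 2013.

\bibitem[HS22]{HS} C.-C.~Huang and F.~Sellier. Maximum weight $b$-matchings in random-order streams. In \emph{ESA}, 2022.

\bibitem[HW24]{HW} D.~Hashemi and W.~Wrzos-Kaminska. Weighted matching in the random-order streaming and robust communication models. In \emph{APPROX/RANDOM}, 2024. arXiv:2408.15434.

\bibitem[KLST01]{KLST} M.-Y.~Kao, T.-W.~Lam, W.-K.~Sung, and H.-F.~Ting. A decomposition theorem for maximum weight bipartite matchings. \emph{SIAM Journal on Computing}, 31(1):18--26, 2001.

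\bibitem[KMM12]{KMM} C.~Konrad, F.~Magniez, and C.~Mathieu. Maximum matching in semi-streaming with few passes. In \emph{APPROX/RANDOM}, 2012.

\bibitem[McD89]{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.

\bibitem[NVZ25]{NVZ} S.~Nematollahi, A.~Vladu, and J.~Zhao. Fixed-parameter tractable submodular maximization over a matroid. arXiv:2509.01591, 2025.

\bibitem[PS17]{PS} A.~Paz and G.~Schwartzman. A $(2+\epsilon)$-approximation for maximum weight matching in the semi-streaming model. In \emph{SODA}, 2017.

\end{thebibliography}
\end{document}
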